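\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\rg}[1]{\mathring{#1}}

\begin{document}

\title{\bf A Sharp Criterion for the Linear and Nonlinear Stability of Thermoelastic Contact Discontinuities}
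\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which contact discontinuities are stable in a thermoelastic nonconductor of heat of compressible neo-Hookean type, in two and three dimensions. Chen, Secchi, and Wang proved tame estimates for the linearized problem under a sufficient condition on the background state. We show that these estimates hold if and only if one explicit and strictly weaker inequality is satisfied. The pointwise form of this criterion also decides the nonlinear problem, for data of any size in $H^s$ with $s\ge3$. If it holds, the problem is locally well posed without loss of derivatives. If it fails, even with equality at a single point, a generic perturbation of the data has no $H^s$ solution on any time interval. Beyond the threshold, there are arbitrarily small smooth perturbations of the background state with no $H^4$ solution. The criterion comes from minimizing the second variation of the energy in closed form.
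\end{abstract}

\tableofcontents

\section{Introduction}

We consider a thermoelastic body which does not conduct heat and whose internal energy is of compressible neo-Hookean type. A \emph{thermoelastic contact discontinuity} is a piecewise smooth motion in which the entropy and the deformation gradient jump across a material surface, while the velocity and the traction do not. In the Eulerian coordinates, it solves a hyperbolic problem with a characteristic free boundary.

The stability of these waves was studied by {\sc Chen--Secchi--Wang} \cite{CSW}. They obtained tame estimates for the linearized problem near a piecewise constant state, provided that the jump $[\lambda]$ of the normal stretch is sufficiently small compared with the tangential stretches. Their condition implies $[\lambda]/\mu<1$, where $\mu$ is the least tangential stretch. They did not address its necessity, and they left the nonlinear problem to a future Nash--Moser iteration. We know of no later improvement of their theorem.

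For contact discontinuities in ideal magnetohydrodynamics, {\sc Morando et al.}\ \cite{MTT} proved existence in two dimensions under a sign condition. {\sc Wang--Xin} \cite{WX} then used the Lagrangian coordinates to remove that condition, in two and three dimensions and with no loss of derivatives. One may ask whether the condition of \cite{CSW} can be removed as well. Phase boundaries in similar materials, which can move through the body according to a kinetic rule, pose a different problem; see {\sc Freist\"uhler et al.}\ \cite{FMPV}.

The goal of this paper is to find the exact condition, for both the linearized and the nonlinear problems. We compute a number $\Lambda>2$, depending on the stretches and the sound speeds, and prove the following.
\begin{itemize}
\item The tame estimates of \cite{CSW} hold if and only if $[\lambda]/\mu<\Lambda$ (Theorem \ref{thm1}).
\item For large data, the pointwise version of this inequality is necessary and sufficient for local well-posedness of the nonlinear problem in $H^s$, $s\ge3$ (Theorem \ref{thm2}).
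\item If $[\lambda]/\mu>\Lambda$, existence fails even for some small smooth data, so that allowing a loss of derivatives does not help (Theorem \ref{thm3}).
\end{itemize}
The last case occurs for a polytropic pressure law. Thus, in contrast with magnetohydrodynamics, a stability condition cannot be avoided.

The mechanism is that the second variation of the energy is the sum of a positive form and a null Lagrangian. The latter leaves on the interface a term proportional to the pressure jump. We minimize the positive form for prescribed interface values, and obtain an explicit Hermitian form whose sign settles all three questions. To apply it to the linearized problem of \cite{CSW}, we introduce a displacement and show that the unknowns differ from its derivatives by transported quantities.

Several of the ideas have classical sources. Interfacial instability of prestressed solids goes back to {\sc Biot} \cite{B}; see also {\sc Dowaikh--Ogden} \cite{DO}. Our Hermitian form is a static impedance matrix in the sense of {\sc Fu--Mielke} \cite{FM}. The role of coercivity at a boundary is explained by {\sc Simpson--Spector} \cite{SS} in statics, and by {\sc Serre} \cite{S} for linear hyperbolic problems with constant coefficients. The existence proof adapts to an interface the method of time differentiation and elliptic regularity of {\sc Dafermos--Hrusa} \cite{DH}, {\sc Shibata--Nakamura} \cite{SN}, and {\sc Koch} \cite{K}. Transported quantities were used to control the front by {\sc Trakhinin} \cite{T} and in \cite{CSW}. Theorem \ref{thm3} uses logarithmic convexity, for which see {\sc Knops--Payne} \cite{KP}.

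The plan is as follows. Section \ref{s2} formulates the nonlinear problem and the criterion, and Section \ref{s3} states the theorems. Section \ref{s4} collects notations. The second variation is analyzed in Section \ref{s5}. We reformulate the linearized problem in Section \ref{s6} and prove the three theorems in Sections \ref{s7}--\ref{s9}. Appendix \ref{sA} evaluates the criterion at the background state.

\section{Formulation of the Nonlinear Problems}\label{s2}

\subsection{Equations of Motion}

Let $d\in\{2,3\}$. A motion $x=y(t,X)$ has velocity $v=y_t$ and deformation gradient $F=\nabla_Xy$, with columns $F_1,\dots,F_d$. As in \cite{CSW}, the internal energy is
\[
\varepsilon(F,S)=\tfrac12|F|^2+e(\rho,S),\qquad \rho=(\det F)^{-1}>0,
\]
where $S$ is the entropy and $e$ is smooth. The pressure $p=\rho^2e_\rho$ satisfies $c^2:=p_\rho>0$. The Piola stress is $P=\varepsilon_F=F-p\operatorname{cof}F$, and the symmetric tensor $A=\varepsilon_{FF}$ is given by
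\begin{equation}\label{A}
AG:G=|G|^2+c^2\big(\tr F^{-1}G\big)^2-\frac p\rho\Big\{\big(\tr F^{-1}G\big)^2-\tr\big((F^{-1}G)^2\big)\Big\}.
\end{equation}
The braces vanish on matrices of rank one, so
\begin{equation}\label{LH}
A(z\otimes\xi):(z\otimes\xi)\ge|z|^2|\xi|^2\qquad\text{for }z,\xi\in\R^d.
\end{equation}
In particular, the matrix $A^{11}$ which multiplies $\p_1^2u$ in $\dive(A\nabla u)$ satisfies $A^{11}\ge I$.

In the Eulerian coordinates, with $D_t=\p_t+v\cdot\nabla$ and summation over repeated indices, smooth motions satisfy
\begin{equation}\label{Eul}
D_tp+\rho c^2\p_iv_i=0,\quad \rho D_tv_i+\p_ip=\rho F_{jk}\p_jF_{ik},\quad D_tF_{ij}=F_{kj}\p_kv_i,\quad D_tS=0.
\end{equation}

\subsection{Thermoelastic Contact Discontinuities}

Write $x=(x_1,x')$ and $[g]=g^+-g^-$. Let the interface be $x_1=\varphi(t,x')$, with normal $N=(1,-\nabla'\varphi)$. Let $F'=(F_{ij})_{i,j\ge2}$ and $\varrho(F)=1/\det F'$. The problem of \cite{CSW} consists of \eqref{Eul} on both sides, the boundary conditions
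\begin{equation}\label{BC}
\p_t\varphi=v^+\cdot N,\quad [v]=0,\quad [p]=\varrho(F^+)[F_{11}],\quad [F_{11}\p_j\varphi+F_{j1}]=0\quad(j\ge2),
\end{equation}
and the boundary constraints
\begin{equation}\label{con}
F_j^\pm\cdot N=0,\qquad [F_j]=0\qquad(j\ge2).
\end{equation}
These constraints imply $\rho^\pm F_1^\pm\cdot N=\varrho(F^+)$. The background state is
\begin{equation}\label{bg}
\bar v=0,\quad \bar F^\pm=\operatorname{diag}(\lambda_\pm,\mu_2,\dots,\mu_d),\quad S=\bar S^\pm,\quad [\bar p]=\frac{[\lambda]}{\mu_2\cdots\mu_d},
\end{equation}
with $\bar\varphi=0$, $\lambda_+\ge\lambda_->0$, and $\mu_j>0$.

Constraints \eqref{con} say that the interface is the image of a plane of the reference space, which we take to be $\Sigma=\{X_1=0\}$. Conditions \eqref{BC} then say that $[v]=0$ and $[Pe_1]=0$ on $\Sigma$. Throughout the paper, derivatives are taken separately on the two sides of $\Sigma$, with one exception: \emph{$\Div$ is the divergence in the sense of distributions on $\R^d$}. The problem becomes
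\begin{equation}\label{NL}
F_t=\nabla v,\qquad [v]=0,\qquad v_t=\Div P(F,S_0),\qquad (v,F)|_{t=0}=(v_0,F_0),
\end{equation}
where $S_0=S_0(X)$. Conversely, if $F_0=\nabla y_0$ with $y_0$ bi-Lipschitz, then $y=y_0+\int_0^tv$ is bi-Lipschitz for a short time. It carries a solution of \eqref{NL} to a thermoelastic contact discontinuity with interface $y(t,\Sigma)$.

Let $\cH^m=H^m(\R^d\setminus\Sigma)$, with norm $\|\cdot\|_m$, and let $s\ge3$ be an integer. Given $U_0=(v_0,F_0,S_0)$, define $P_j$ and $v_{j+1}=\dive P_j$ recursively on each side. Here $P_j$ is the value of $\p_t^jP(F,S_0)$ at $t=0$ given by the chain rule and $\p_t^iF(0)=\nabla v_{i-1}$.

\begin{definition}
The data $U_0$ are \emph{admissible} if $(v_0,F_0-\bar F,S_0-\bar S)\in\cH^s$, $F_0$ is the gradient of a Lipschitz map, $\inf\det F_0>0$, and the compatibility conditions $[v_j]=0$, $[P_je_1]=0$ hold for $0\le j\le s-1$. An \emph{$\cH^s$ solution} on $[0,T]$ is a solution of \eqref{NL} with $(v,F-\bar F)\in L^\infty(0,T;\cH^s)$ and $\inf\det F>0$.
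\end{definition}

\subsection{Stability Condition}

Consider a pair of constant states $(F^\pm,S^\pm)$. For a unit vector $k\in\R^d$ with $k_1=0$, put $a_\pm=(F^\pm)^{-\mathsf T}e_1$, $b_\pm=(F^\pm)^{-\mathsf T}k$, and
\[
\Delta_\pm=1+\big\{(1+c_\pm^2|a_\pm|^2)(1+c_\pm^2|b_\pm|^2)-c_\pm^4(a_\pm\cdot b_\pm)^2\big\}^{1/2}.
\]
For $z\in\mathbb C^d$, with the dot denoting the bilinear product, define
\begin{equation}\label{M}
\cM(k;z)=2|z|^2+\sum_\pm\Big\{\frac{c_\pm^2}{\Delta_\pm}\big|(a_\pm\mp ib_\pm)\cdot z\big|^2\pm\frac{2p^\pm}{\rho^\pm}\operatorname{Im}\big((a_\pm\cdot z)(b_\pm\cdot\bar z)\big)\Big\}.
\end{equation}

\begin{definition}
The pair is \emph{stable} if $\cM(k;\cdot)$ is positive definite for every $k$. Admissible data are \emph{stable} if the pair of traces $(F_0^\pm,S_0^\pm)$ is stable at every point of $\Sigma$ and at infinity, where it is the background pair.
\end{definition}

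For the background state, the criterion is a single inequality. Set
\[
\mu=\min_{j\ge2}\mu_j,\qquad \alpha_\pm=\frac{\bar c_\pm}{\lambda_\pm},\qquad \beta_\pm=\frac{\bar c_\pm}{\mu},\qquad \bar\Delta_\pm=1+\sqrt{(1+\alpha_\pm^2)(1+\beta_\pm^2)},
\]
\begin{equation}\label{Lam}
\Lambda=\Big(2+\frac{\alpha_+^2}{\bar\Delta_+}+\frac{\alpha_-^2}{\bar\Delta_-}\Big)^{1/2}\Big(2+\frac{\beta_+^2}{\bar\Delta_+}+\frac{\beta_-^2}{\bar\Delta_-}\Big)^{1/2}+\frac{\alpha_+\beta_+}{\bar\Delta_+}-\frac{\alpha_-\beta_-}{\bar\Delta_-}.
\end{equation}

\begin{proposition}\label{p.bg}
The background pair is stable if and only if
\begin{equation}\label{SC}
[\lambda]/\mu<\Lambda.
\end{equation}
Its form $\cM$ takes a negative value if and only if $[\lambda]/\mu>\Lambda$. Moreover, $\Lambda>2$, whereas the stability condition of {\rm\cite[Theorem 3.1]{CSW}} implies $[\lambda]/\mu<1$.
\end{proposition}

The proof is in Appendix \ref{sA}. As an example, take $p=\mathrm e^S\rho^2$, $\mu_j=\lambda_-=1$, and entropies such that $\bar p^\pm=\lambda_\pm$. Then $\alpha_\pm=\sqrt2$ and $\beta_\pm=\sqrt2\lambda_\pm$. Condition \eqref{SC} holds for $\lambda_+=5$, where $\Lambda\approx4.31$, and fails for $\lambda_+=6$, where $\Lambda\approx4.57$. The condition of \cite{CSW} requires $\lambda_+<1.62$ if $d=2$ and $\lambda_+<1.28$ if $d=3$.

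\section{Linearized Problem and Main Theorems}\label{s3}

\subsection{Basic State}

We use the setting of \cite[\S3]{CSW}, except that we do not reflect the minus side onto the plus side. In the straightened Eulerian coordinates we again write $\Sigma=\{x_1=0\}$, and we set
\[
\Omega_T=(-\infty,T)\times(\R^d\setminus\Sigma),\qquad \omega_T=(-\infty,T)\times\Sigma.
\]
A \emph{basic state} consists of $\rg U=(\rg p,\rg v,\rg F,\rg S)$ and $\rg\varphi$ such that $\rg\rho\det\rg F=1$, $\rg p=p(\rg\rho,\rg S)$, relations \eqref{BC}--\eqref{con} hold on $\omega_T$, and
\begin{equation}\label{K}
\|\rg U-\bar U\|_{H^6(\Omega_T)}+\|\rg\varphi\|_{H^6(\omega_T)}\le K.
\end{equation}
In \cite{CSW} the basic state must also satisfy the equations for $\rg F_2,\dots,\rg F_d$ on the boundary. We do not need this assumption.

Fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-1,1]$. Put $\Phi=x_1+\chi(x_1)\rg\varphi$, $N=(1,-\nabla'\Phi)$, and
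\[
\rg\p_1=\frac{\p_1}{\p_1\Phi},\qquad \rg\p_j=\p_j-\frac{\p_j\Phi}{\p_1\Phi}\p_1\quad(j\ge2),\qquad \cD=\p_t+\rg w\cdot\nabla,
\]
where $\rg w_1=(\rg v\cdot N-\p_t\Phi)/\p_1\Phi$ and $\rg w_j=\rg v_j$ for $j\ge2$. The operators $\rg\p_i$ commute. By \eqref{BC}, $\rg w$ is continuous across $\Sigma$ and $\rg w_1=0$ on $\Sigma$. Hence $\cD$ acts on functions on $\omega_T$.

We write $\D=(\p_t,\nabla)$ and $\D_{\rm tan}=(\p_t,\nabla')$. The symbol $\sfc_m$ stands for any smooth matrix function of the derivatives of order at most $m$ of $\rg U-\bar U$ and $\chi\rg\varphi$, evaluated at $(t,\pm x_1,x')$.

\subsection{Linearization and Main Theorems}

Let $V=(p,v,F,S)$ and $\psi$ now denote the perturbations. The effective linear operators of \cite{CSW} are
\begin{equation}\label{Le}
\mathbb L'_eV=\begin{pmatrix}(\rg\rho\rg c^2)^{-1}\cD p+\rg\p_iv_i\\ \rg\rho\,\cD v_i+\rg\p_ip-\rg\rho\rg F_{jk}\rg\p_jF_{ik}\\ \rg\rho\,(\cD F_{ij}-\rg F_{kj}\rg\p_kv_i)\\ \cD S\end{pmatrix}+\mathcal CV
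\end{equation}
and, with $\rg\varrho=\varrho(\rg F^+)$ and $j=2,\dots,d$,
\begin{equation}\label{Be}
\mathbb B'_e(V,\psi)=\begin{pmatrix}\cD\psi-v^+\cdot N\\ [v]\\ [p]-\rg\varrho[F_{11}]+\rg\varrho[\rg F_{11}]\tr\big((F^+)'(\rg F')^{-1}\big)\\ [F_{11}\p_j\rg\varphi+F_{j1}]+[\rg F_{11}]\p_j\psi\end{pmatrix}+\mathsf b\psi.
\end{equation}
The coefficients $\mathcal C$ and $\mathsf b$ are of type $\sfc_1$ and vanish at the background state. Nothing else about them will be used. Put $f=\mathbb L'_eV$, $g=\mathbb B'_e(V,\psi)$, and
\[
\mathsf d_s=\|f\|_{H^s(\Omega_T)}+\|g\|_{H^{s+1/2}(\omega_T)},\qquad
\mathsf m_s=\begin{cases}0,&s\le4,\\ \|\rg U-\bar U\|_{H^{s+2}(\Omega_T)}+\|\rg\varphi\|_{H^{s+2}(\omega_T)},&s\ge5.\end{cases}
\]

\begin{theorem}\label{thm1}
Let $T>0$ and let $s\ge1$ be an integer.

{\rm(i)} Assume \eqref{SC}. There are $K_0,C_0>0$ such that
\begin{equation}\label{tame}
\|V\|_{H^s(\Omega_T)}+\|\psi\|_{H^{s+1/2}(\omega_T)}\le C_0(\mathsf d_s+\mathsf m_s\mathsf d_3)
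\end{equation}
for every basic state with $K\le K_0$ and $\mathsf m_s<\infty$, and all $(V,\psi)\in H^{s+1}(\Omega_T)\times H^{s+3/2}(\omega_T)$ vanishing for $t<0$. The constants are uniform on compact sets of background states satisfying \eqref{SC}, including those with $[\lambda]=0$.

{\rm(ii)} If \eqref{SC} fails, then \eqref{tame} is false for every $C_0$, already for the basic state $(\bar U,0)$. If $[\lambda]/\mu>\Lambda$, then no estimate $\|V\|_{L^2(\Omega_T)}\le C\mathsf d_m$ holds at this state, however large $m$ is.
\end{theorem}

In the next theorem the data need not be close to the background state. We denote by $\cH^s_0$ the closure of $C_c^\infty(\R^d\setminus\Sigma;\R^d)$ in $\cH^s$. Adding an element of $\cH_0^s$ to $v_0$ does not affect the compatibility conditions.

\begin{theorem}\label{thm2}
Let $s\ge3$ be an integer and let $U_0$ be admissible.

{\rm(i)} If $U_0$ is stable, there are $\epsilon,T,C>0$ such that all admissible data within distance $\epsilon$ of $U_0$ in $\cH^s$ have a unique $\cH^s$ solution on $[0,T]$. It belongs, after subtraction of the background, to $\bigcap_{j=0}^sC^j([0,T];\cH^{s-j})$, with norm at most $C$. Any two of these solutions satisfy
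\begin{equation}\label{Lip}
\sup_{0\le t\le T}\|(v-\tilde v,F-\tilde F)(t)\|_0\le C\|(v_0-\tilde v_0,F_0-\tilde F_0,S_0-\tilde S_0)\|_0.
\end{equation}

{\rm(ii)} If $U_0$ is not stable, then for all $w$ in a residual, hence dense, subset of $\cH^s_0$, the admissible data $(v_0+w,F_0,S_0)$ have no $\cH^s$ solution on any interval $[0,T]$ with $T>0$.
\end{theorem}

In particular, small perturbations of the background state generate solutions on a common time interval if and only if \eqref{SC} holds.

\begin{theorem}\label{thm3}
Assume $[\lambda]/\mu>\Lambda$. There is $v_0\in\bigcap_mH^m(\R^d)$, vanishing in a neighborhood of $\Sigma$, such that for every $\delta>0$ and $T>0$ the data $(\delta v_0,\bar F,\bar S)$ have no $\cH^{d+1}$ solution on $[0,T]$.
\end{theorem}

These data satisfy the compatibility conditions of all orders. At the threshold $[\lambda]/\mu=\Lambda$, Theorems \ref{thm1} and \ref{thm2} give ill-posedness in each of the spaces considered there. We do not decide whether, at the threshold, smoother data have solutions of lower regularity.

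\section{Sobolev Functions and Notations}\label{s4}

We write $a\lesssim b$ for $a\le Cb$, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\R^d)$. We use the following standard facts.

\smallskip\noindent(a) \emph{Products.} Since $d\le3$, we have $\cH^{m_1}\cH^{m_2}\subset\cH^m$ for $0\le m\le\min(m_1,m_2)$ and $m_1+m_2-m\ge2$. Let
\[
\cX^m=\bigcap_{j=0}^mW^{j,\infty}(0,T;\cH^{m-j}),\qquad
\cX^m_c=\Big\{w\in\bigcap_{j=0}^mC^j([0,T];\cH^{m-j}):[w]=0\Big\}.
\]
For $s\ge3$ and $0\le m\le s-1$, we have $\cX^{s-1}\cX^m\subset\cX^m$, with a constant independent of $T$. Also $\cX^{s-1}\subset C([0,T];L^\infty)$. Any functions $w_j\in\cH^{m-j}$, $j\le m-1$, are the initial time derivatives of an element of $\cX^m$ whose norm is bounded independently of $T\le1$.

\smallskip\noindent(b) \emph{Extension.} Let $\vartheta\in C_c^\infty(\R^d)$ have integral one and support in $\{t>0\}$, and let $\vartheta_r=r^{-d}\vartheta(\cdot/r)$. For $h$ on $\omega_T$, put $\cE h=\chi(x_1)\,\vartheta_{x_1}*h$ for $x_1>0$ and $\cE h=0$ for $x_1<0$. Then $(\cE h)^+=h$ on $\Sigma$, and $\cE h$ at time $t$ depends only on earlier values of $h$. By Plancherel's theorem,
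\begin{equation}\label{ext}
\|\cE h\|_{H^{m+1}(\Omega_t)}\lesssim\|h\|_{H^{m+1/2}(\omega_t)}\qquad(m\ge0,\ t\le T).
\end{equation}

\smallskip\noindent(c) \emph{Transport.} If $a,b,\cD a,\cD b\in L^2(\Omega_T)$ vanish for $t<0$, then passing to the flow coordinates of $\rg w$ gives
\begin{equation}\label{tr}
\int_{\R^d}(ab)(t)=\int_{\Omega_t}(b\,\cD a+a\,\cD b+ab\dive\rg w).
\end{equation}
In particular, $\|a(t)\|_0\lesssim\|(a,\cD a)\|_{L^2(\Omega_t)}$.

\section{Estimate of the Second Variation}\label{s5}

Fix a pair of constant states. Let $A$ be the corresponding piecewise constant tensor, and let $\cQ(u)=\int_{\R^d}A\nabla u:\nabla u$ for $u\in H^1(\R^d)$. After the Fourier transform in $X'$ and a dilation of $X_1$, $\cQ$ decomposes into Hermitian forms $\cQ_k$ on $H^1(\R;\mathbb C^d)$ with $|k|=1$. They are obtained by replacing $\nabla u$ with $G=u'\otimes e_1+iu\otimes k$.

\begin{lemma}\label{l.min}
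We have $\cQ_k(u)=I(u)+\mathcal B(u(0))$, where
\[
I(u)=\int_\R\big(|u'|^2+|u|^2+c^2|a\cdot u'+ib\cdot u|^2\big)
\]
and $\mathcal B$ is the part of \eqref{M} containing $p^\pm$. Moreover, $\min_{u(0)=z}I(u)=\cM(k;z)-\mathcal B(z)$.
\end{lemma}

\begin{proof}
On each side, $\tr F^{-1}G=a\cdot u'+ib\cdot u$ and
\[
|\tr F^{-1}G|^2-\tr(F^{-1}GF^{-1}\bar G)=2\big(\operatorname{Im}\{(a\cdot u)(b\cdot\bar u)\}\big)'.
\]
Together with \eqref{A}, this gives the first assertion.

Consider the part of $I$ on $x>0$, and replace $(ca,cb)$ by $(a,b)$. With $q=a\cdot u'+ib\cdot u$, the Euler--Lagrange equation of this convex functional is $u-u''=aq'+ibq$. Define $r$ by $(1+|a|^2)r=\Delta-1+ia\cdot b$, and put $m=ib-ra$. Then $\operatorname{Re}r>0$ and
\[
m\cdot m=1-r^2,\qquad (ib-a)\cdot m=(1-r)\Delta.
\]
For $r\ne1$, set
\[
u=z\,\mathrm e^{-x}+q_0\,m\,\frac{\mathrm e^{-rx}-\mathrm e^{-x}}{1-r^2},\qquad q_0=\frac{1+r}{\Delta}\,(ib-a)\cdot z.
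\]
The two identities give $q=q_0\mathrm e^{-rx}$, and $u-u''=mq$. Thus $u$ is the minimizer. Integrating by parts, we find the minimum
\[
-\bar z\cdot\big(u'(0)+aq_0\big)=|z|^2-\frac{q_0}{1+r}\,(a+ib)\cdot\bar z=|z|^2+\frac{|(a-ib)\cdot z|^2}{\Delta}.
\]
The case $r=1$ follows by continuity in $(a,b)$. On $x<0$, the reflection $x\mapsto-x$ replaces $a$ by $-a$.
\end{proof}

\begin{proposition}\label{p.co}
If the pair is stable, then $\cQ(u)\ge\kappa\|\nabla u\|_0^2$ on $H^1(\R^d)$, where $\kappa>0$ is uniform on compact sets of stable pairs.
\end{proposition}

\begin{proof}
By compactness, $\cM\ge\kappa(\cM-\mathcal B)$ for some $\kappa\in(0,1)$. Lemma \ref{l.min} gives
\[
\cQ_k(u)\ge\kappa I(u)+\big((1-\kappa)(\cM-\mathcal B)+\mathcal B\big)(u(0))\ge\kappa\int_\R(|u'|^2+|u|^2).
\]
Now integrate over the tangential frequencies.
\end{proof}

All our negative results rest on the following approximate eigenfunctions.

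\begin{proposition}\label{p.mode}
Suppose that the pair is not stable. There is $\sigma\ge0$, with $\sigma>0$ if $\cM$ takes a negative value, such that the following holds for every $\eta\in(0,1)$, with constants independent of $\eta$.

{\rm(a)} There are real $\phi,\tilde\phi\in H^1(\R^d)$, with tangential frequencies in $1\le|k|\le2$, such that
\[
\Div(A\nabla\phi)=\sigma^2\phi-\eta\tilde\phi,\qquad \|\tilde\phi\|_0\le\|\phi\|_0=1,\qquad \|(\phi,\tilde\phi)\|_m\le C_m\quad\text{for all }m.
\]

{\rm(b)} For each integer $s\ge0$, there are a derivative $\p^\beta$ in $X'$ of order $s$ and $w\in C_c^\infty(\R^d\setminus\Sigma)$ such that $\langle\p^\beta w,\phi\rangle\ge1$ and $\|w\|_m\le C_{m,s}$ for all $m$.
\end{proposition}

\begin{proof}
Let $\mathsf H$ be the space of real $L^2$ fields with tangential frequencies in $1\le|k|\le2$. Since $A^{11}\ge I$, we have $\cQ(u)\ge\frac12\|\p_1u\|_0^2-C\|u\|_0^2$ on $H^1\cap\mathsf H$. Hence $\cQ$ defines a self-adjoint operator $L$ on $\mathsf H$, bounded from below. As $\cQ$ commutes with the projection onto $\mathsf H$, we have $Lu=-\Div(A\nabla u)$.

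By Lemma \ref{l.min}, there is a nonzero profile with $\cQ_k\le0$ for some $k$. Dilate it to the frequency $3k/2$, and superpose it over shrinking neighborhoods of that frequency, adding the complex conjugate. This shows that $\inf\operatorname{spec}L=-\sigma^2\le0$. The inequality is strict if $\cM$ takes a negative value.

Take a unit vector $\phi$ in the spectral subspace of $[-\sigma^2,-\sigma^2+\eta]$, and let $\tilde\phi=\eta^{-1}(L+\sigma^2)\phi$. On this subspace, $L$ and the tangential derivatives are bounded uniformly in $\eta$. The lower bound for $\cQ$ controls one normal derivative. The others follow by solving $Lu=-\dive(A\nabla u)$ for $\p_1^2u$ on each side. This proves (a).

For (b), choose $\beta$ with $\|\p^\beta\phi\|_0\ge c_s>0$, which is possible because $|k|\ge1$. The $L^2$ norm of $\p^\beta\phi$ on $\{|X_1|<r\}$ is at most $C_sr^{1/2}$. We may therefore cut off $(-1)^s\p^\beta\phi$ in a strip of fixed small width and outside a sufficiently large ball. A fixed multiple of the result is the required $w$.
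\end{proof}

\section{Reformulation of the Linearized Problem}\label{s6}

Let $(V,\psi)$ be as in Theorem \ref{thm1}(i). All the functions in this section vanish for $t<0$.

\subsection{Displacement and Transported Quantities}

By the second row of \eqref{Be}, there is $\ell=\sfc_1(\cE\psi,\cE g)\in H^{s+1}(\Omega_T)$ with $[v-\ell]=0$. Here and below, $\sfc_m(\cdots)$ is a linear combination of the listed quantities with coefficients $\sfc_m$. Define the displacement $u$ by
\begin{equation}\label{u}
\cD u=v-\ell.
\end{equation}
Since $\rg w$ is of type $\sfc_1$ and tangent to $\Sigma$, the usual transport estimates give $u\in H^{s+1}(\Omega_T)$. Also $\cD[u]=0$, so $[u]=0$. Put
\[
H_{ij}=\rg\p_ju_i,\qquad R=F-H\rg F,\qquad R_0=p+\rg\rho\rg c^2\tr H.
\]
When $\cD$ is applied to $R$ and $R_0$, the derivatives of $v$ cancel by \eqref{Le} and \eqref{u}. Thus
\[
\cD(R,R_0,S)=\sfc_2(f,V,\nabla u,\nabla\ell).
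\]
In the same way, the first row of \eqref{Be} shows that the terms $N\cdot\p_jv^+$ cancel in
\[
\cD(\p_j\psi-N\cdot\p_ju)=\sfc_2(v^+,\nabla'u,\psi,\nabla'\psi,g,\nabla'g)\qquad\text{on }\omega_T,\quad j\ge2.
\]
Define $q_j$ for $x_1>0$ by solving this transport equation, with $\psi,g$ replaced on the right by $\cE\psi,\cE g$. Set $q_j=0$ for $x_1<0$. Then $q_j\in H^s(\Omega_T)$ and
\begin{equation}\label{q}
\p_j\psi=N\cdot\p_ju+q_j^+\qquad\text{on }\omega_T.
\end{equation}

We collect the unknowns into three lists:
\[
\cR=(R,R_0,S,q,\cE\psi,\cE g),\qquad \cY=(u,\D u,\cR),\qquad \cZ=(\cY,f,\D\cE\psi,\D\cE g).
\]
The preceding identities give
\begin{equation}\label{lists}
\cD\cR=\sfc_2\cZ,\qquad V=\sfc_1\cY,\qquad (\psi,\D_{\rm tan}\psi)=(\sfc_1\cY)^+\quad\text{on }\omega_T.
\end{equation}

\subsection{Conormal Form of the Boundary Conditions}

Introduce the incremental stress
\[
\mathcal T=\rg\rho F\rg F^{\mathsf T}-pI-\rg p\big((\tr H)I-H^{\mathsf T}\big).
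\]
Since the $\rg\p_j$ commute, the divergence of the last term contains no second derivatives of $u$. The second row of \eqref{Le} therefore reads
\begin{equation}\label{mom}
\rg\rho\,\cD^2u_i=\rg\p_j\mathcal T_{ij}+\sfc_2\cZ.
\end{equation}

\begin{lemma}\label{l.jump}
Let $J=[\mathcal TN]$, and let $h$ and $h_j$ be the third and fourth rows of $g-\mathsf b\psi$. Then
\[
J_1=-h+\rg\varrho[\rg F_{11}]\tr\big((R^+)'(\rg F')^{-1}\big),\qquad J_j-N_jJ_1=\rg\varrho\big(h_j-[\rg F_{11}]q_j^+\big)\quad(j\ge2).
\]
\end{lemma}

\begin{proof}
On $\Sigma$ we have $\rg\p_i=\p_i'+N_i\p_1$, where $\p'_1=0$ and $\p_j'=\p_j$ for $j\ge2$. Hence
\[
(\tr H)N_i-(H^{\mathsf T}N)_i=N_i\dive'u'-N\cdot\p_i'u,\qquad \dive'u':=\sum_{j\ge2}\p_ju_j,
\]
which is continuous across $\Sigma$. By \eqref{BC}--\eqref{con}, $\rg\rho F\rg F^{\mathsf T}N=\rg\varrho F_1$ and $[\rg p]=\rg\varrho[\rg F_{11}]$. It follows that
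\begin{align*}
J_1&=\rg\varrho[F_{11}]-[p]-\rg\varrho[\rg F_{11}]\dive'u',\\
J_j-N_jJ_1&=\rg\varrho\big([F_{j1}+F_{11}\p_j\rg\varphi]+[\rg F_{11}]N\cdot\p_ju\big).
\end{align*}
As $\rg F_j\cdot N=0$ for $j\ge2$, we also have $F'=(\nabla'u')\rg F'+R'$ on $\Sigma$. The lemma now follows from \eqref{Be} and \eqref{q}.
\end{proof}

Thus $J=\Gamma^+$ for some $\Gamma=\sfc_1\cR$ which vanishes for $x_1<0$. Write $\rg\p_j=a_{kj}\p_k$, so that $a_{1j}=N_j$ on $\Sigma$. Substituting $F=H\rg F+R$ and $p=R_0-\rg\rho\rg c^2\tr H$, we get $\mathcal Ta^{\mathsf T}=\cA\nabla u+\sfc_1\cR$. The tensor $\cA=\sfc_1$ is symmetric, and
\[
\cA\nabla u:\nabla u=\rg\rho|H\rg F|^2+\rg\rho\rg c^2(\tr H)^2-\rg p\big((\tr H)^2-\tr H^2\big).
\]
We subtract $\Gamma\otimes e_1$ from the flux to remove its jump. Then \eqref{mom} and Lemma \ref{l.jump} combine into
\begin{equation}\label{wave}
\rg\rho\,\cD^2u-\Div(\cA\nabla u+G)=\p_1\Gamma+\sfc_2\cZ,\qquad G=\sfc_1\cR,\quad \Gamma=\sfc_1\cR.
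\end{equation}

At the background state, the change of variables $x=\bar FX$ turns $\int\cA\nabla u:\nabla u\,dx$ into the form $\cQ$ of Section \ref{s5}. By \eqref{K}, $\cA$ differs from its background value by $O(K)$ in $L^\infty$. Under \eqref{SC}, Proposition \ref{p.co} therefore gives, for small $K_0$,
\begin{equation}\label{coer}
\int_{\R^d}\cA(t)\nabla U:\nabla U\gtrsim\|\nabla U\|_0^2\qquad\text{for all }U\in H^1(\R^d).
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{s7}

\subsection{Prelude}

Let $O_m$ denote any finite sum of terms $\D^{\alpha_1}\sfc_2\cdots\D^{\alpha_n}\sfc_2\,\D^\alpha\cZ$ with $|\alpha_1|+\dots+|\alpha_n|+|\alpha|\le m$. Put
\[
\cN(t)=\|\cZ\|_{H^s(\Omega_t)}+\mathsf m_s\|\cZ\|_{H^3(\Omega_t)}.
\]
Then
\begin{equation}\label{O}
\|O_s\|_{L^2(\Omega_t)}+\|O_{s-1}(t)\|_0\lesssim\cN(t).
\end{equation}
For $s\le4$, the first bound follows from the Sobolev product rule, because $\sfc_2$ is bounded in $H^4(\Omega_T)$ up to a constant and $4>(d+1)/2$. For $s\ge5$, it follows from Moser's inequality and $H^3(\Omega_t)\subset L^\infty$. The second bound follows from the first and \eqref{tr}.

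The Leibniz rule and \eqref{lists} give
\begin{equation}\label{comm}
[\D^\alpha,\sfc_1]\cZ=O_{|\alpha|-1},\qquad \cD\,\D^\alpha(\sfc_1\cR)=O_{|\alpha|}.
\end{equation}
In particular, by \eqref{tr},
\begin{equation}\label{Rest}
\sum_{|\alpha|\le s}\|\D^\alpha\cR(t)\|_0\lesssim\cN(t).
\end{equation}

\subsection{Estimate of the Tangential Derivatives}

Let $|\beta|=s$, $U=\D_{\rm tan}^\beta u$, and $Z=\D_{\rm tan}^\beta\cD u$. Both belong to $H^1(\Omega_T)$ and have no jump. We claim that
\begin{equation}\label{tan}
\rg\rho\,\cD Z-\Div(\cA\nabla U+G_\beta)=O_s,\qquad \cD\nabla U=\nabla Z+O_s,
\end{equation}
where $G_\beta=O_s$ and $\cD G_\beta=O_s$.

The second equation follows from \eqref{comm}. For the first, apply $\D_{\rm tan}^\beta$ to \eqref{wave}. By \eqref{comm}, the flux $\D_{\rm tan}^\beta G+[\D_{\rm tan}^\beta,\cA]\nabla u$ has the properties required of $G_\beta$, and the remaining commutators are $O_s$. This leaves the term $\D_{\rm tan}^\beta\p_1\Gamma$. It equals $\p_j\Theta$ with $j\ge2$, or $\p_t\Theta$, where $\Theta$ is a derivative of $\Gamma$ of order $s$. Thus $\Theta=O_s$ and $\cD\Theta=O_s$, and
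\[
\p_j\Theta=\Div(\Theta\otimes e_j),\qquad \p_t\Theta=\cD\Theta+\Theta\dive\rg w-\Div(\Theta\otimes\rg w).
\]
No surface terms arise here, because $j\ge2$ and $\rg w_1=O(|x_1|)$. We include these fluxes in $G_\beta$, which proves \eqref{tan}.

Test the first equation in \eqref{tan} with $Z$. Using the second equation, \eqref{tr}, and the symmetry of $\cA$, we obtain
\[
\int_{\R^d}\Big(\tfrac12\rg\rho|Z|^2+\tfrac12\cA\nabla U:\nabla U+G_\beta:\nabla U\Big)(t)=\int_{\Omega_t}O_s\cdot O_s\lesssim\cN(t)^2.
\]
By \eqref{tr}, $\|G_\beta(t)\|_0\lesssim\cN(t)$. Hence \eqref{coer} gives $\|(Z,\nabla U)(t)\|_0\lesssim\cN(t)$. Since $\p_tU=Z-\rg w\cdot\nabla U+O_{s-1}$, we conclude that
\begin{equation}\label{tan2}
\|\D\D_{\rm tan}^\beta u(t)\|_0\lesssim\cN(t)\qquad\text{for }|\beta|=s.
\end{equation}

\subsection{Estimate of the Normal Derivatives}

For small $K_0$, the matrix $\cA^{11}-\rg\rho\rg w_1^2I$ is uniformly positive definite. Solve \eqref{wave} for $\p_1^2u$ on each side and apply $\D^\alpha$ with $|\alpha|=s-1$:
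\[
\D^\alpha\p_1^2u=\sfc_1\D^\alpha\D_{\rm tan}\D u+\sfc_1\D^\alpha\D\cR+O_{s-1}.
\]
The first term on the right has fewer normal derivatives than the left-hand side. We use induction on their number, starting from \eqref{tan2} and using \eqref{O} and \eqref{Rest}. The derivatives of $u$ of order at most $s$ are $O_{s-1}$. Altogether,
\begin{equation}\label{all}
\sum_{|\alpha|\le s}\|\D^\alpha\cY(t)\|_0\lesssim\cN(t).
\end{equation}

\subsection{Proof of Part (i)}

By \eqref{lists} and the trace theorem,
\begin{equation}\label{psi}
\|V\|_{H^s(\Omega_t)}+\|\psi\|_{H^{s+1/2}(\omega_t)}\lesssim\|\sfc_1\cY\|_{H^s(\Omega_t)}\lesssim\|\cY\|_{H^s(\Omega_t)}+\mathsf m_s\|\cY\|_{H^3(\Omega_t)}.
\end{equation}
Together with \eqref{ext}, this gives
\[
\cN(t)\lesssim\|\cY\|_{H^s(\Omega_t)}+\mathsf d_s+\mathsf m_s\|\cZ\|_{H^3(\Omega_T)}.
\]
Insert this in \eqref{all} and apply Gr\"onwall's inequality to get $\cN(T)\lesssim\mathsf d_s+\mathsf m_s\|\cZ\|_{H^3(\Omega_T)}$. The case $s=3$ reads $\|\cZ\|_{H^3(\Omega_T)}\lesssim\mathsf d_3$. Now \eqref{psi} yields \eqref{tame}. We never divided by $[\lambda]$, and $\kappa$ is locally uniform, so the constants are uniform as stated.

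\subsection{Proof of Part (ii)}

Take the basic state $(\bar U,0)$, and use the variables $X$ with $x=\bar FX$. Let $\phi,\tilde\phi$ be given by Proposition \ref{p.mode}, and put $\phi_n=n^{d/2}\phi(nX)$ and $\tilde\phi_n=n^{d/2}\tilde\phi(nX)$. Fix $0\le\theta\in C_c^\infty(0,T/2)$, not identically zero. Let $\zeta$ vanish for $t<0$ and solve $\zeta''-\sigma^2n^2\zeta=\theta$. Define
\[
u=\zeta\phi_n,\quad v=u_t,\quad F=\nabla_Xu,\quad p=-\bar\rho\bar c^2\dive_xu,\quad S=0,\quad \psi=u_1|_\Sigma.
\]
Then $R=0$, $R_0=0$, and $q^+=0$. Moreover $J=0$, because $\Div(A\nabla\phi)\in L^2$. The identities of Lemma \ref{l.jump} show that $g=0$. The only nonzero row of $f$ is the second, which equals $\bar\rho(\theta\phi_n+n^2\eta\zeta\tilde\phi_n)$.

Given $m$ and $n$, choose $\eta$ so small that $n^2\eta\|\zeta\|_{H^m(0,T)}\le1$. Then $\mathsf d_m\le C_mn^m$. On the other hand,
\[
\|F\|_{H^s(\Omega_T)}\gtrsim n^{s+1}\|\zeta\|_{L^2(0,T)}\qquad\text{for every }s\ge0.
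\]
The last norm is bounded below independently of $n$, and it grows exponentially with $n$ if $\sigma>0$. Both assertions follow on letting $n\to\infty$. \qed

\section{Proof of Theorem \ref{thm2}}\label{s8}

In \S\S\ref{s81}--\ref{s83}, the data are stable and $A_0=A(F_0,S_0)$. All constants will be uniform for data in a small $\cH^s$ neighborhood of $U_0$.

\subsection{Elliptic Estimates}\label{s81}

The traces of $(F_0,S_0)$, together with their limit at infinity, form a compact set of stable pairs. The tensor $A_0$ is Lipschitz on each side. Take a fine uniform partition of unity $\sum\theta_n^2=1$ and freeze the coefficients on each patch. Use Proposition \ref{p.co} on the patches meeting $\Sigma$, and \eqref{LH} on the others. This gives G\aa rding's inequality
\begin{equation}\label{Gar}
\int A_0\nabla w:\nabla w+\gamma\|w\|_0^2\ge\kappa\|w\|_1^2\qquad\text{for }w\in H^1(\R^d),
\end{equation}
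with some $\gamma,\kappa>0$. It persists under small $L^\infty$ perturbations of $A_0$.

\begin{lemma}\label{l.ell}
Let $2\le m\le s$, and write $C\cH^j=C([0,T];\cH^j)$. Let $\mathcal K$ be a linear operator of sufficiently small norm on both $C\cH^0$ and $C\cH^{m-1}$. Suppose that $w\in C([0,T];H^1(\R^d))$ and
\[
\Div(A_0\nabla w+\mathcal K\nabla w+G)=h,\qquad G\in C\cH^{m-1},\quad h,w\in C\cH^{m-2}.
\]
Then $w\in C\cH^m$ and $\|w\|_{C\cH^m}\lesssim\|(h,w)\|_{C\cH^{m-2}}+\|G\|_{C\cH^{m-1}}$. The smallness and the constant do not depend on $T$.
\end{lemma}

\begin{proof}
At a fixed time, consider $\gamma w-\Div(A_0\nabla w+G)=h'$. By \eqref{Gar}, it has a unique solution in $H^1(\R^d)$. We claim that $\|w\|_m\lesssim\|h'\|_{m-2}+\|G\|_{m-1}$.

For $m=2$, tangential difference quotients bound $\nabla\nabla'w$, and the equation then gives $\p_1^2w$. For $m>2$, the function $\p_jw$, $j\ge2$, solves the same problem with $\p_jh'$ and $\p_jG+(\p_jA_0)\nabla w\in\cH^{m-2}$. Induction bounds $\nabla'w$ in $\cH^{m-1}$, and the equation again gives $\p_1^2w$.

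Now take $h'=\gamma w-h$. A Neumann series solves the equation with $\mathcal K$ in $C\cH^m$. By uniqueness in $C([0,T];H^1)$, this solution is $w$.
\end{proof}

\subsection{The Linear Transmission Problem}

Let $T\le1$, and let $A(t)$ be symmetric, with $A(0)=A_0$ and
\[
\|A_t\|_{\cX^{s-1}}\le B,\qquad \sum_{j=1}^{s-1}\|\p_t^jA(0)\|_{s-j}\le B_0.
\]

\begin{proposition}\label{p.lin}
There are $\delta,C>0$, depending on $A_0$ and $B_0$ but not on $B$, such that the following holds if $TB\le\delta$. Let $1\le m\le s$ and $G,G_t\in\cX^{m-1}$. Let $w_j\in\cH^{m-j}$ for $j\le m$, with $[w_j]=0$ for $j<m$. Assume that
\begin{equation}\label{cc}
w_{j+2}=\Div\p_t^j(A\nabla w+G)\big|_{t=0}\qquad(0\le j\le m-2),
\end{equation}
where $\p_t^iw(0)$ is read as $w_i$. Then $w_{tt}=\Div(A\nabla w+G)$ has a unique solution $w\in\cX_c^m$ with $\p_t^jw(0)=w_j$, and
\begin{equation}\label{lin}
\|w\|_{\cX^m}\le C\Big(\sum_{j\le m}\|w_j\|_{m-j}+\sum_{j<m}\|\p_t^jG(0)\|_{m-1-j}+T\|G_t\|_{\cX^{m-1}}\Big).
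\end{equation}
\end{proposition}

\begin{proof}
For $m=1$, we have $A\in C^1([0,T];L^\infty)$, and \eqref{Gar} holds for $A(t)$ with $\kappa/2$. Existence, uniqueness, and continuity in time follow by Galerkin's method, as in \cite[Chapter 3, \S8]{LM}, the term with $G$ being integrated by parts in time. Estimate \eqref{lin} comes from
\begin{equation}\label{en}
\frac d{dt}\int\Big(\tfrac12|w_t|^2+\tfrac12A\nabla w:\nabla w+G:\nabla w\Big)=\int\Big(\tfrac12A_t\nabla w+G_t\Big):\nabla w.
\end{equation}

Let $m\ge2$ and assume the result for $m-1$. Take any $w\in\cX^m$ with $\p_t^jw(0)=w_j$ for $j<m$. Then $\tilde G=G_t+A_t\nabla w\in\cX^{m-1}$. By \eqref{cc} and the induction hypothesis, there is $z\in\cX_c^{m-1}$ with
\[
z_{tt}=\Div(A\nabla z+\tilde G),\qquad \p_t^jz(0)=w_{j+1}.
\]
Let $\mathsf n$ be the bracket in \eqref{lin}. The initial derivatives of $\tilde G$ are bounded by $C\mathsf n$, so $\|z\|_{\cX^{m-1}}\le C(\mathsf n+TB\|w\|_{\cX^m})$.

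Put $\tilde w=w_0+\int_0^tz$. Integrating the equation for $z$ and using \eqref{cc} with $j=0$, we find
\begin{equation}\label{vol}
z_t=\Div\Big(A\nabla\tilde w+G+\int_0^tA_t\nabla(w-\tilde w)\Big).
\end{equation}
Lemma \ref{l.ell} applies with $\mathcal KH=(A-A_0)H-\int_0^tA_tH$, whose norm is $O(TB)$. It gives $\tilde w\in\cX_c^m$ and
\[
\|\tilde w\|_{\cX^m}\le C(\mathsf n+TB\|w\|_{\cX^m}).
\]
For differences, the same bound holds with $\mathsf n=0$. Hence $w\mapsto\tilde w$ is a contraction if $\delta$ is small. By \eqref{vol}, its fixed point is the required solution.
\end{proof}

\subsection{Proof of Part (i)}\label{s83}

\noindent\textbf{1}: \emph{Iteration.} Let $\mathfrak B$ be the set of $v\in\cX^s$ with $\|v\|_{\cX^s}\le M$ and $\p_t^jv(0)=v_j$ for $j<s$. It is nonempty for large $M$. By weak compactness, it is complete for the metric
\[
\operatorname{dist}(v,v')=\Big\|\int_0^t(v-v')\Big\|_{\cX^1}.
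\]
For $v\in\mathfrak B$, set $F=F_0+\int_0^t\nabla v$ and $A=A(F,S_0)$. If $MT$ is small, $\det F$ is bounded below and $\|A_t\|_{\cX^{s-1}}\le B(M)$, while $B_0$ depends only on the data. The compatibility conditions give \eqref{cc} with $m=s$, $G=0$, and $w_j=v_j$.

Proposition \ref{p.lin} provides $\tilde v\in\cX_c^s$ with $\tilde v_{tt}=\Div(A\nabla\tilde v)$, and its norm is bounded independently of $M$. We fix $M$ above this bound, and then take $T$ small. Thus $v\mapsto\tilde v$ maps $\mathfrak B$ into itself.

\smallskip\noindent\textbf{2}: \emph{Contraction.} For $v,v'\in\mathfrak B$, let $W=\int_0^t(\tilde v-\tilde v')$. Integrating the equations in time gives $W_{tt}=\Div(A\nabla W+G)$, with zero initial data and
\[
G(0)=0,\qquad G_t=(A-A')\nabla\tilde v'-A_t\nabla W.
\]
Since $\nabla\tilde v'$ is bounded, \eqref{lin} with $m=1$ yields
\[
\|W\|_{\cX^1}\le C(M)\,T\big(\operatorname{dist}(v,v')+\|W\|_{\cX^1}\big).
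\]
For small $T$ there is therefore a fixed point $v\in\cX_c^s$. It satisfies $v_{tt}=\p_t\Div P(F,S_0)$. As $v_1=\Div P_0$, it solves \eqref{NL}.

\smallskip\noindent\textbf{3}: \emph{Regularity of $F$.} Let $u=\int_0^tv$. For $j\ge2$,
\[
\Div\big(A\nabla\p_ju+A\p_jF_0+P_S\,\p_jS_0\big)=\p_jv_t\in C\cH^{s-2}.
\]
Lemma \ref{l.ell}, with $\mathcal K=A-A_0$, gives $\p_ju\in C\cH^s$. Solving $v_t=\dive P$ for $\p_1^2u$ gives $\p_1^2u\in C\cH^{s-1}$. Hence $F-\bar F\in C\cH^s$, with a uniform bound.

\smallskip\noindent\textbf{4}: \emph{Dependence on the data.} For two solutions, put $W=\int_0^t(v-\tilde v)$. Then
\[
W_{tt}=\Div(\hat A\nabla W+G),\qquad G=\hat A(F_0-\tilde F_0)+\hat P_S(S_0-\tilde S_0),
\]
where the hats denote averages over the segment joining $(F,S_0)$ to $(\tilde F,\tilde S_0)$. These averages are Lipschitz in time with values in $L^\infty$. For small $\epsilon$ and $T$, the symmetric tensor $\hat A$ satisfies G\aa rding's inequality. Identity \eqref{en} gives \eqref{Lip}. The same argument on successive short intervals proves uniqueness among all $\cH^s$ solutions.

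\subsection{Proof of Part (ii)}

For $M\in\mathbb N$, let $\mathcal S_M$ be the set of $w\in\cH_0^s$ such that $(v_0+w,F_0,S_0)$ has an $\cH^s$ solution on $[0,1/M]$ with $\|(v,F-\bar F)(t)\|_s\le M$. By Baire's theorem, it suffices to show that each $\mathcal S_M$ is nowhere dense. Suppose that $\mathcal S_M$ is dense in a ball of radius $2\epsilon$. After changing $v_0$, we may assume that the ball is centered at $0$.

If the pair of traces is not stable at some $X_*\in\Sigma$, put $X_n=X_*$. Otherwise the background pair is not stable, and we take $X_n\in\Sigma$ with $|X_n|\to\infty$. Let $A_*$ be the piecewise constant tensor of the pair in question. Apply Proposition \ref{p.mode} to it, with $\eta$ to be chosen below, and obtain $\phi,\beta,w$ with $|\beta|=s$ and $\|w\|_s\le C_*$. Let $\epsilon_*=\epsilon/C_*$, which does not depend on $\eta$. The functions
\[
\epsilon_*n^{d/2-s}w\big(n(X-X_n)\big)
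\]
have norm at most $\epsilon$ in $\cH_0^s$. Choose elements of $\mathcal S_M$ within distance $1/n$ of them, and let $(v^n,F^n)$ be the corresponding solutions. Define
\[
(\mathsf v^n,\mathsf F^n)(t,Y)=n^{-d/2}(\p^\beta v^n,\p^\beta F^n)(t/n,X_n+Y/n).
\]
These functions are bounded by $M$ in $L^\infty(0,n/M;L^2)$. A subsequence converges weakly-$*$ on bounded time intervals to some $(\mathsf v,\mathsf F)$.

We identify the limit. Since $|F^n(t)-F_0|\le CMt$, the rescaled tensors $A(F^n,S_0)$ converge locally uniformly to $A_*$. By the product rule, for small $t$,
\[
\p^\beta P(F^n,S_0)=A(F^n,S_0)\,\p^\beta F^n+P_S\,\p^\beta S_0+(\text{terms bounded in }\cH^1).
\]
The $L^2$ norms of the last two terms on balls of radius $O(1/n)$ tend to zero. The same is true of the fixed functions $\p^\beta v_0$ and $\p^\beta F_0$. Hence, in the sense of distributions on $\R^d$,
\[
\mathsf F_t=\nabla\mathsf v,\qquad \mathsf v_t=\Div(A_*\mathsf F),\qquad (\mathsf v,\mathsf F)|_{t=0}=(\epsilon_*\p^\beta w,0).
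\]
Thus $\mathsf u=\int_0^t\mathsf v$ takes values in $H^1(\R^d)$, and $\|\nabla\mathsf u(t)\|_0\le M$ for all $t>0$.

Let $a(t)=\langle\mathsf u(t),\phi\rangle$. The tangential frequencies of $\phi$ and $\tilde\phi$ are at least one in modulus. Therefore
\[
|a|\le M,\qquad |a''-\sigma^2a|\le\eta M,\qquad a(0)=0,\qquad a'(0)\ge\epsilon_*.
\]
At $t_*=2M/\epsilon_*$ we obtain $a(t_*)\ge2M-C(t_*,\sigma)M\eta$. This contradicts $|a|\le M$ if $\eta$ was chosen small enough. \qed

\section{Proof of Theorem \ref{thm3}}\label{s9}

\subsection{Construction of the Data}

Let $\bar A$ be the background tensor. Here $\sigma>0$, by Propositions \ref{p.bg} and \ref{p.mode}. For $j\ge1$, put $n=j^2$ and $\epsilon_j=\mathrm e^{-j}$. Apply Proposition \ref{p.mode} with $s=0$ and $\eta=\epsilon_j^2/n^2$, and define
\[
(\phi_j,w_j)(X)=n^{d/2}(\phi,w)\big(n(X-X_j)\big),\qquad X_j\in\Sigma.
\]
Then $\langle w_j,\phi_j\rangle\ge1$, and
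\begin{equation}\label{phij}
\|\Div(\bar A\nabla\phi_j)-\sigma^2n^2\phi_j\|_0\le\epsilon_j^2,\qquad \|\nabla\phi_j\|_{L^3}\le Cn^2,\qquad \|w_j\|_m\le C_mn^m.
\end{equation}
Choose $r_j\ge\epsilon_j^{-2}$ so large that the ball $B_j=B(X_j,r_j)$ contains the support of $w_j$, and that the $H^1$ norm of $\phi_j$ outside $B_j$ is at most $\epsilon_j^2$. This choice does not depend on $X_j$. Next choose the centers inductively, so far apart that the balls are disjoint and
\[
\varpi_j(X):=\mathrm e^{-|X-X_j|/r_j}\le\epsilon_j^2\qquad\text{on }B_1\cup\dots\cup B_{j-1}.
\]
The function $v_0=\sum_j\epsilon_jw_j$ belongs to every $H^m(\R^d)$ and vanishes near $\Sigma$. Moreover,
\begin{equation}\label{data}
\int\varpi_j|v_0|^2\le C\epsilon_j^2,\qquad \langle v_0,\phi_j\rangle\ge\epsilon_j-C\epsilon_j^2.
\end{equation}

\subsection{Logarithmic Convexity}

Suppose that $(\delta v_0,\bar F,\bar S)$ has an $\cH^{d+1}$ solution on $[0,T]$. Constants may now depend on $\delta$ and on this solution, but not on $j$. The displacement $u=\int_0^tv$ is bounded in $\cH^{d+2}$, because $\nabla u=F-\bar F$. After decreasing $T$, we may assume that $\|\nabla u\|_{L^\infty}$ is small. With $\bar P=P(\bar F,\bar S)$, put
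\[
\tilde P=P(\bar F+\nabla u,\bar S)-\bar P,\qquad \tilde\varepsilon=\varepsilon(\bar F+\nabla u,\bar S)-\varepsilon(\bar F,\bar S)-\bar P:\nabla u.
\]
Since $\Div\bar P=0$, we have $u_{tt}=\Div\tilde P$. By Taylor's formula,
\[
\tilde P=\bar A\nabla u+O(|\nabla u|^2),\qquad \tilde P:\nabla u=2\tilde\varepsilon+O(|\nabla u|^3).
\]

Let $Q$ be a unit cube on one side of $\Sigma$. The embedding $H^{1+d/6}(Q)\subset W^{1,3}(Q)$ and the inequality $1+d/6\le(d+2)/3$ give, by interpolation,
\[
\|\nabla u\|_{L^3(Q)}^3\lesssim\|u\|_{L^2(Q)}^2\|u\|_{H^{d+2}(Q)}.
\]
The weight $\varpi_j$ is comparable to a constant on each cube. Summing over the cubes, we obtain
\begin{equation}\label{cub}
\int\varpi_j|\nabla u|^3\le CE(t),\qquad E(t):=\epsilon_j^2+\int\varpi_j|u|^2.
\end{equation}

Note that $|\nabla\varpi_j|\le\epsilon_j^2$. Testing the equation with $\varpi_ju_t$ and using \eqref{data} gives $\int\varpi_j(|u_t|^2+2\tilde\varepsilon)=O(\epsilon_j^2)$. Testing it with $\varpi_ju$ and using \eqref{cub} then gives
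\[
E''=2\int\varpi_j\big(|u_t|^2-\tilde P:\nabla u\big)+O(\epsilon_j^2)\ge4\int\varpi_j|u_t|^2-CE.
\]
Since $(E')^2\le4E\int\varpi_j|u_t|^2$, it follows that $(\log E)''\ge-C$. As $E(0)=\epsilon_j^2$ and $E(T)\le C$, we conclude that
\begin{equation}\label{log}
E(t)\le C\epsilon_j^{2(1-t/T)}\le C\epsilon_j^{9/5}\qquad\text{for }0\le t\le T/10.
\end{equation}

\subsection{Conclusion}

Let $a(t)=\langle u(t),\phi_j\rangle$. On $B_j$ we have $\varpi_j\ge\mathrm e^{-1}$. By \eqref{phij}, \eqref{cub}, \eqref{log}, and H\"older's inequality, for $t\le T/10$,
\[
|a''-\sigma^2n^2a|\le C\epsilon_j^2+C\int_{B_j}|\nabla u|^2|\nabla\phi_j|\le C\epsilon_j^2+Cn^2E^{2/3}\le Cn^2\epsilon_j^{6/5}.
\]
The function $b=a'+\sigma na$ therefore satisfies $|b'-\sigma nb|\le Cn^2\epsilon_j^{6/5}$ and $|b|\le Cn$. Integrate backward from $T/10$ and use \eqref{data}:
\[
\delta\big(\mathrm e^{-j}-C\mathrm e^{-2j}\big)\le b(0)\le Cj^2\mathrm e^{-\sigma j^2T/10}+Cj^4\mathrm e^{-6j/5}.
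\]
This is impossible for large $j$. \qed

\appendix
\section{Proof of Proposition \ref{p.bg}}\label{sA}

At the background state, $a_\pm=e_1/\lambda_\pm$ and $b_\pm=\xi:=(0,k_2/\mu_2,\dots,k_d/\mu_d)$. Put $\zeta=i\xi\cdot z$, and let $z^\perp$ be the component of $z$ orthogonal to $e_1$ and $\xi$. By \eqref{bg},
\[
\cM=2|z^\perp|^2+2|z_1|^2+\frac{2|\zeta|^2}{|\xi|^2}+\sum_\pm\frac{\bar c_\pm^2}{\Delta_\pm}\Big|\frac{z_1}{\lambda_\pm}\mp\zeta\Big|^2+2[\lambda]\operatorname{Re}(z_1\bar\zeta).
\]
Since $\Delta_\pm$ increases with $|\xi|$, this form in $(z_1,\zeta)$ decreases with $|\xi|$. It thus suffices to consider the largest value $|\xi|=1/\mu$. In the variables $(z_1,\mu\zeta)$, the form then has the real symmetric matrix with entries
\[
m_{11}=2+\sum_\pm\frac{\alpha_\pm^2}{\bar\Delta_\pm},\qquad m_{22}=2+\sum_\pm\frac{\beta_\pm^2}{\bar\Delta_\pm},\qquad m_{12}=\frac{[\lambda]}\mu-\frac{\alpha_+\beta_+}{\bar\Delta_+}+\frac{\alpha_-\beta_-}{\bar\Delta_-}.
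\]
The Cauchy--Schwarz inequality gives $\sqrt{m_{11}m_{22}}\ge2+\sum_\pm\alpha_\pm\beta_\pm/\bar\Delta_\pm$. Hence $\Lambda>2$ and $m_{12}>-\sqrt{m_{11}m_{22}}$. The determinant therefore has the sign of $\sqrt{m_{11}m_{22}}-m_{12}=\Lambda-[\lambda]/\mu$, which proves the first two assertions.

For $d=2$, the condition of \cite{CSW} is $[\lambda]\lambda_+<\mu^2$. Since $[\lambda]<\lambda_+$, it implies $[\lambda]<\mu$. For $d=3$, it is $[\lambda]<\lambda_+/\bar C$, where
\[
\bar C=\Big(1+\frac{\mu_2^2}{\mu_3^2}\Big)^{1/2}\Big\{\max\Big(1,\frac{\lambda_+^2}{\mu_2^2}\Big)+\frac{\mu_3}{\mu_2}\max\Big(1,\frac{\lambda_+^2}{\mu_3^2}\Big)\Big\}.
\]
From $\max(1,x^2)\ge x$ we get $\bar C\ge2\lambda_+(\mu_2^{-2}+\mu_3^{-2})^{1/2}\ge2\lambda_+/\mu$. So this condition implies $[\lambda]<\mu/2$. \qed

\end{document}
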